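\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Seshadri constants of Enriques surfaces]{Seshadri constants of Enriques surfaces have~bounded~denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every global Seshadri constant on a complex Enriques surface is a fraction with denominator at most \(35\). We deduce that the Seshadri function of every Enriques surface is piecewise linear, that only finitely many such functions exist, and that the Seshadri function equals Cossec's \(\Phi\)-function on a Zariski open set of surfaces.
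\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a complex Enriques surface and let \(H\) be a big and nef divisor on~\(X\). The \emph{Seshadri constant} of \(H\) at a point \(x\) and the \emph{global Seshadri constant} of \(H\) are
\[
    \eps(H,x) \coloneqq \inf_{C \ni x} \frac{H.C}{\mult_x C}
    \qquad \text{and} \qquad
    \eps(H) \coloneqq \inf_{x \in X} \eps(H,x),
\]
where \(C\) runs through the integral curves containing~\(x\). We call \(H \mapsto \eps(H)\) the \emph{Seshadri function} of~\(X\). It is bounded above by Cossec's function \(\Phi(H)\), the least degree of a half-fiber with respect to~\(H\).

Szemberg \cite[Theorem~3.3]{Szemberg} proved that \(\eps(H)\) is always rational. Galati and Knutsen \cite[Theorem~1.3]{GK} proved that \(\eps(H) = \Phi(H)\) for all \(H\) if \(X\) is \emph{very general}, that is, if \(X\) avoids countably many proper closed subsets of the moduli space. On an arbitrary Enriques surface, they showed that an integral curve \(C\) with a point of multiplicity \(m\) and \(H.C < m\Phi(H)\) is rational, and that its class belongs to an explicit list \cite[Proposition~4.4]{GK}.

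That list is infinite: it has an entry for every~\(m\). These results therefore leave open whether infinitely many types of curves contribute to the Seshadri constants of Enriques surfaces, and whether the countably many exceptional loci are Zariski dense in the moduli space. In this paper we show that neither happens.

\begin{theorem} \label{thm:main}
Let \(H\) be a big and nef divisor on a complex Enriques surface, and let \(C\) be an integral curve with a point of multiplicity~\(m\). If \(H.C < m\Phi(H)\), then \(m \leq 35\). In particular, \(\eps(H)\) is a fraction with denominator at most~\(35\).
\end{theorem}

The bound is independent of the surface and of the polarization. It leads to a formula for \(\eps(H)\) (Corollary~\ref{cor:formula}) and to the following description of the Seshadri function, which needs no generality assumption.

\begin{theorem} \label{thm:function}
For a complex Enriques surface \(X\), the following hold:
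\begin{enumerate}
    \item On each rational polyhedral subcone of the nef cone, the Seshadri function is the minimum of finitely many rational linear forms.
    \item The points \(x\) that lie on no \((-2)\)-curve and satisfy \(\eps(H,x) < \Phi(H)\) for some big and nef \(H\) form finitely many \(\Aut(X)\)-orbits.
\end{enumerate}
Moreover, up to isometries of the numerical lattices, only finitely many functions occur as Seshadri functions of complex Enriques surfaces.
\end{theorem}

The set of points in (2) was known to be countable \cite[Corollary~4.6]{GK}. The analog of (1) fails for abelian surfaces \cite{BauerSchmidt}.

\begin{theorem} \label{thm:open}
Let \(\cX \to B\) be a smooth projective family of Enriques surfaces over a complex variety. The set of \(b \in B\) such that \(\eps(H) = \Phi(H)\) for all big and nef divisors \(H\) on \(\cX_b\) is Zariski open. In particular, this equality holds for all \(H\) at once on a Zariski general Enriques surface.
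\end{theorem}

\begin{remark}
Oguiso \cite{Oguiso} showed that, in a family of polarized surfaces, Seshadri constants take finitely many values below any fixed bound smaller than \(\sqrt{H^2}\). This does not suffice here. If \(H^2 = 4\) and \(\Phi(H) = 2\), then \(\Phi(H) = \sqrt{H^2}\), and the list in \cite{GK} allows all the values \(2 - 1/m\), which accumulate exactly at \(\sqrt{H^2}\).
\end{remark}

\begin{remark}
The multiplicities \(m = 1\) and \(m = 2\) correspond to \((-2)\)-curves and to singular irreducible half-fibers. We show in Section~\ref{sec:examples} that \(m = 3\) and \(m = 4\) occur as well. We do not determine which of the values \(5, \ldots, 35\) occur, so the bound in Theorem~\ref{thm:main} may not be optimal.
\end{remark}

The proofs are organized as follows. In Section~\ref{sec:preliminaries}, we bound degrees from below by subtracting half-fibers, as in \cite[Section~4]{GK} and \cite[Section~2]{MMV}. In Section~\ref{sec:extremal}, we recover from this the description, due to Galati and Knutsen, of the curves in Theorem~\ref{thm:main}, which we call \emph{extremal}. Such a curve becomes smooth and rational after a single blow-up. We contract it and apply the orbifold Bogomolov--Miyaoka--Yau inequality. Controlling rational curves in this way goes back to Miyaoka \cite{Miyaoka}; see \cite{ChenGounelas} and \cite{LafacePokora} for other uses on K3 and Enriques surfaces. In Sections~\ref{sec:functions} and~\ref{sec:families}, we use the congruence subgroup of level two of the Enriques lattice to pass from finitely many multiplicities to finitely many classes.

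\section{Preliminaries} \label{sec:preliminaries}

This section sets up the notation and proves an inequality for the \(\Phi\)-function. It also records a consequence of the Torelli theorem.

We work over the complex numbers. Let \(X\) be an Enriques surface, let \(\pi \colon Y \to X\) be its K3 cover, and let \(\sigma\) be the covering involution. The lattice \(\Num(X)\) is even and unimodular of signature \((1,9)\). We write \(\cP \subseteq \Num(X)\) for the set of classes of non-negative square that have positive degree on an ample divisor. By Riemann--Roch, each of them is the class of an effective divisor.

Let \(G\) be the group of isometries of \(\Num(X)\) that preserve~\(\cP\), and let \(G(2)\) be the subgroup acting trivially modulo~\(2\). Let \(W \subseteq G\) be the group generated by the reflections in \((-2)\)-curves, and let \(A \subseteq G\) be the image of \(\Aut(X)\). The group \(A\) normalizes~\(W\). Every \(W\)-orbit in \(\cP\) contains exactly one nef class~\(c\), and \(w(c) - c\) is a non-negative combination of \((-2)\)-curves for all \(w \in W\).

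\begin{lemma}[{\cite[Proposition~2.3]{MMV}, \cite[Corollary~2.7.1]{CD}}] \label{lem:Phi}
Every big and nef divisor \(H\) satisfies \(H.v \geq \Phi(H)\) for all \(v \in \cP\), and \(\Phi(H)^2 \leq H^2\).
\end{lemma}

By the first inequality, we can extend \(\Phi\) to all \(v \in \cP\) with \(v^2 > 0\) by setting
\[
    \Phi(v) \coloneqq \min\{ v.f \mid f \in \cP,\ f^2 = 0\}.
\]
This function is positive by the Hodge index theorem. It is \(G\)-invariant, so \(\Phi(v)^2 \leq v^2\) also holds when \(v\) is not nef. The next statement is a variant of \cite[Lemma~4.3]{GK}.

\begin{lemma} \label{lem:degree}
Let \(H\) be big and nef, let \(v \in \cP\), and let \(k \geq 1\) be an integer. If \(v^2 \geq k(k-1)\), then \(H.v \geq k\Phi(H)\).
\end{lemma}
\begin{proof}
We argue by induction on \(k\), the case \(k = 1\) being Lemma~\ref{lem:Phi}. For \(k \geq 2\), put \(a = \Phi(v)\) and choose an isotropic \(f \in \cP\) with \(v.f = a\). If \(a \leq k-1\), then
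\[
    (v-f)^2 \geq k(k-1) - 2(k-1) = (k-1)(k-2).
\]
If \(a \geq k\), then \((v-f)^2 \geq a^2 - 2a \geq k(k-2) \geq (k-1)(k-2)\). As \(f.(v-f) > 0\), the class \(v - f\) lies in \(\cP\) in both cases. Hence, \(H.v = H.f + H.(v-f) \geq \Phi(H) + (k-1)\Phi(H)\).
\end{proof}

The following lemma is classical (cf. \cite{BarthPeters}, \cite{Dolgachev}). We include the argument because we need it for every~\(X\).

\begin{lemma} \label{lem:Torelli}
The following hold:
\begin{enumerate}
    \item \(G(2) \subseteq W \cdot A\).
    \item If \(R\) is a \((-2)\)-curve and \(w \in W\), then \(w(R)\) or \(-w(R)\) is the class of an effective divisor.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of a \((-2)\)-curve \(R\) consists of two disjoint \((-2)\)-curves \(R^+\) and~\(R^-\). The product of the reflections in \(R^+\) and \(R^-\) commutes with \(\sigma^*\) and induces the reflection in \(R\) on \(\pi^*\Num(X)\). So each \(w \in W\) lifts to a Hodge isometry \(\tilde w\) of \(H^2(Y,\IZ)\) commuting with~\(\sigma^*\). One of the classes \(\pm\tilde w(R^+)\) is effective by Riemann--Roch, and \(\pi_*\tilde w(R^+) = w(R)\). This proves~(2).

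For (1), let \(g \in G(2)\). The \(\sigma^*\)-invariant sublattice of \(H^2(Y,\IZ)\) is \(\pi^*\Num(X)\) (see \cite[Section~VIII.19]{BHPV}). Its discriminant group is \(\frac12\Num(X)/\Num(X)\), on which \(g\) acts trivially. Thus, \(g\) extends by the identity on the orthogonal complement to a Hodge isometry \(\tilde g\) commuting with~\(\sigma^*\).

Pick an ample class \(H\) that is orthogonal to no vector of square~\(-2\), and pick \(w \in W\) such that \(wg(H)\) is nef, hence ample. By the Torelli theorem \cite[Theorem~VIII.11.1]{BHPV}, the isometry \(\tilde w \tilde g\) is induced by a unique automorphism of~\(Y\). By uniqueness, this automorphism commutes with~\(\sigma\). It therefore descends to~\(X\), and \(wg \in A\).
\end{proof}

\section{Extremal curves} \label{sec:extremal}

In this section, we identify the curves that push a Seshadri constant below \(\Phi\), and we bound their multiplicity in Theorem~\ref{thm:bound}.

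\begin{definition} \label{def:extremal}
Let \(m \geq 1\). A class \(c \in \Num(X)\) is \emph{\(m\)-extremal} if \(c^2 = m(m-1) - 2\) and one of the following holds:
\begin{itemize}
    \item \(m = 1\);
    \item \(m = 2\), \(c \in \cP\), and \(c\) is primitive;
    \item \(m \geq 3\), \(c \in \cP\), and \(\Phi(c) = m-1\).
\end{itemize}
An \emph{extremal curve of multiplicity \(m\)} is an integral curve \(C\) whose class is \(m\)-extremal and which has a point of multiplicity~\(m\). We call such a point a \emph{center} of~\(C\), and we write \(m(C) = m\).
\end{definition}

If an integral curve \(C \subseteq X\) has multiplicity \(m\) at \(x\), then its strict transform \(\tilde C\) on the blow-up of \(X\) at \(x\) satisfies
\begin{equation} \label{eq:genus}
    0 \leq 2p_a(\tilde C) = C^2 + 2 - m(m-1).
\end{equation}
If \(C\) is extremal with center \(x\), then \(\tilde C\) is thus a smooth rational curve. In particular, the extremal curves of multiplicity \(1\) are the \((-2)\)-curves. An extremal curve of multiplicity at least \(2\) is nef, and its center is its only singular point.

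\begin{lemma} \label{lem:witness}
Let \(c\) be an \(m\)-extremal class. Assume that \(c\) is the class of a \((-2)\)-curve if \(m = 1\), and that \(c\) is nef if \(m \geq 2\). Then, there is a big and nef divisor \(H\) with \(H.c < m\Phi(H)\).
\end{lemma}
\begin{proof}
If \(m \geq 3\), take \(H = c\). Otherwise, let \(H_0\) be ample and put \(n = H_0.c > 0\). If \(m = 1\), the class \(H = 2H_0 + nc\) is big and nef, and \(H.c = 0\). If \(m = 2\), take \(H = H_0 + nc\). An isotropic class \(f \in \cP\) that is not a multiple of \(c\) satisfies \(f.c \geq 1\), hence \(H.f > n\). Therefore, \(\Phi(H) = n = H.c\).
\end{proof}

The implication (2) \(\Rightarrow\) (1) below is due to Galati and Knutsen \cite[Proposition~4.4]{GK}.

\begin{proposition} \label{prop:criterion}
For an integral curve \(C\) with multiplicity \(m \geq 1\) at \(x\), the following are equivalent:
\begin{enumerate}
    \item The curve \(C\) is extremal with center \(x\).
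    \item There is a big and nef divisor \(H\) with \(H.C < m\Phi(H)\).
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:witness} shows that (1) implies (2). Assume~(2). Lemma~\ref{lem:degree} gives \(C^2 < m(m-1)\). Since \(C^2\) is even, \eqref{eq:genus} forces \(C^2 = m(m-1)-2\). This settles the case \(m = 1\). If \(m = 2\), then the class of \(C\) is primitive, as otherwise \(H.C \geq 2\Phi(H)\) by Lemma~\ref{lem:Phi}.

Let \(m \geq 3\). From \(\Phi(C)^2 \leq C^2 < m^2\), we get \(\Phi(C) \leq m-1\). Suppose that \(C.f \leq m-2\) for some isotropic \(f \in \cP\). Then, \((C-f)^2 \geq (m-1)(m-2)\) and \(f.(C-f) > 0\), so \(C - f \in \cP\). Lemma~\ref{lem:degree} yields \(H.C = H.f + H.(C-f) \geq m\Phi(H)\), a contradiction. Hence, \(\Phi(C) = m-1\).
\end{proof}

We use the orbifold Bogomolov--Miyaoka--Yau inequality in the following form. Here, \(e\) denotes the topological Euler characteristic.

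\begin{theorem}[{\cite{Miyaoka}, \cite[Theorem~10.14]{Megyesi}}] \label{thm:BMY}
Let \(Z\) be a normal complex projective surface with only quotient singularities \(z_1,\ldots,z_s\), whose local fundamental groups have orders \(n_1,\ldots,n_s\). If \(K_Z\) is nef, then
\[
    K_Z^2 \leq 3\Big( e\big(Z \setminus \{z_1,\ldots,z_s\}\big) + \sum_{i=1}^s \frac{1}{n_i} \Big).
\]
\end{theorem}

\begin{theorem} \label{thm:bound}
Every extremal curve has multiplicity at most \(35\).
\end{theorem}
\begin{proof}
Let \(C\) be extremal of multiplicity \(m \geq 2\). Let \(\tilde X\) be the blow-up of \(X\) at the center of~\(C\), with exceptional curve~\(E\). We have \(K_{\tilde X} \equiv E\) and \(e(\tilde X) = 13\). The strict transform \(\tilde C\) is a smooth rational curve with
\[
    \tilde C^2 = C^2 - m^2 = -(m+2) \qquad \text{and} \qquad \tilde C.E = m.
\]
By Artin's criterion, there is a contraction \(\rho \colon \tilde X \to Z\) of \(\tilde C\) onto a normal projective surface. The only singular point of \(Z\) is a cyclic quotient singularity of order \(m+2\), and
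\[
    \rho^*K_Z \equiv E + \frac{m}{m+2}\,\tilde C.
\]
The divisor on the right is effective. It has degree \(0\) on \(\tilde C\) and degree \(\frac{m^2}{m+2} - 1 \geq 0\) on~\(E\). Therefore, \(K_Z\) is nef and
\[
    K_Z^2 = \frac{m^2}{m+2} - 1 = m - 3 + \frac{4}{m+2}.
\]
The smooth locus of \(Z\) is \(\tilde X \setminus \tilde C\), which has Euler characteristic~\(11\). Theorem~\ref{thm:BMY} gives
\[
    m - 3 + \frac{4}{m+2} \leq 33 + \frac{3}{m+2},
\]
so \(m < 36\).
\end{proof}

\begin{corollary} \label{cor:formula}
Every big and nef divisor \(H\) on \(X\) satisfies
\[
    \eps(H) = \min\Big( \{\Phi(H)\} \cup \Big\{ \frac{H.C}{m(C)} \ \Big|\ C \text{ an extremal curve},\ m(C) \leq 35 \Big\} \Big).
\]
\end{corollary}
\begin{proof}
A component of a half-fiber of degree \(\Phi(H)\) shows that \(\eps(H) \leq \Phi(H)\). By Proposition~\ref{prop:criterion} and Theorem~\ref{thm:bound}, every quotient \(H.C/\mult_x C\) smaller than \(\Phi(H)\) appears on the right-hand side. The minimum exists because all these numbers are non-negative and have bounded denominator.
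\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:criterion}, Theorem~\ref{thm:bound} and Corollary~\ref{cor:formula}.

\section{Seshadri functions} \label{sec:functions}

In this section, we prove Theorem~\ref{thm:function}. Let \(\cE_m(X) \subseteq \Num(X)\) be the union of the \(W\)-orbits of the classes of extremal curves of multiplicity~\(m\). By Theorem~\ref{thm:bound}, this set is empty for \(m > 35\).

\begin{lemma} \label{lem:orbits}
For each \(m\), the \(m\)-extremal classes form finitely many \(G(2)\)-orbits, and \(\cE_m(X)\) is a union of such orbits.
\end{lemma}
\begin{proof}
Being \(m\)-extremal is a \(G\)-invariant condition. In a non-degenerate lattice, the vectors of a given non-zero square form finitely many orbits under the orthogonal group. The primitive isotropic vectors of \(\Num(X)\) form a single orbit, because each of them lies in a hyperbolic plane with orthogonal complement \(E_8(-1)\). As \(G(2)\) has finite index in the orthogonal group, the first claim follows.

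Since \(A\) normalizes \(W\) and permutes the classes of extremal curves, \(\cE_m(X)\) is invariant under \(W \cdot A\). Now apply Lemma~\ref{lem:Torelli}~(1).
\end{proof}

\begin{lemma} \label{lem:lattice.formula}
For \(H\) big and nef, \(\eps(H)\) is the minimum of \(\Phi(H)\) and of the numbers \(|H.c|/m\), where \(1 \leq m \leq 35\) and \(c \in \cE_m(X)\).
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:formula}, it is enough to find, for each \(c \in \cE_m(X)\), an extremal curve \(C\) of multiplicity \(m\) with \(|H.c| \geq H.C\). If \(m \geq 2\), write \(c = w(C)\) with \(w \in W\). Since \(C\) is nef, \(c - C\) is effective or zero, and we are done. If \(m = 1\), then one of \(\pm c\) is the class of an effective divisor by Lemma~\ref{lem:Torelli}~(2). This divisor has negative square, so it contains a \((-2)\)-curve~\(C\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:function}]
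For (1), let the cone be generated by nef classes \(H_1,\ldots,H_s \in \Num(X)\), and let \(N\) be the least common multiple of \(1,\ldots,35\). By Corollary~\ref{cor:formula}, \(\eps(H)\) is the minimum of the numbers \(H.\ell\), where \(\ell\) runs through the classes of half-fibers and the classes \(C/m(C)\) with \(C\) extremal. The vectors \((NH_1.\ell,\ldots,NH_s.\ell)\) lie in \(\IZ_{\geq 0}^s\). By Dickson's lemma, there are finitely many of them such that each of the others is bounded below by one of these in every coordinate. The corresponding linear forms compute \(\eps\) on the cone.

For (2), note that the set in question is \(\Aut(X)\)-invariant. By Proposition~\ref{prop:criterion} and Theorem~\ref{thm:bound}, each of its points is the unique center of an extremal curve of multiplicity between \(2\) and~\(35\). By Lemmas~\ref{lem:orbits} and~\ref{lem:Torelli}, the classes of these curves lie in finitely many \(W \cdot A\)-orbits. If two such classes satisfy \(c' = wa(c)\) with \(w \in W\) and \(a \in A\), then \(c' = a(c)\), because both \(c'\) and \(a(c)\) are nef. So they lie in finitely many \(A\)-orbits. Finally, a numerical class contains only finitely many integral rational curves, since \(X\) is not uniruled.

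For the last statement, identify the numerical lattices of all Enriques surfaces with a fixed lattice, compatibly with~\(\cP\). By Lemma~\ref{lem:orbits}, there are finitely many possibilities for the tuple \((\cE_1(X),\ldots,\cE_{35}(X))\). Suppose that \(X\) and \(X'\) have the same tuple. The group \(W\) is generated by the reflections in the elements of \(\cE_1(X)\), so it is the same for both surfaces, and the two nef cones are chambers for it. After changing the identification for \(X'\) by an element of~\(W\), which does not change the tuple, the nef cones coincide. By Lemma~\ref{lem:lattice.formula}, so do the Seshadri functions.
\end{proof}

\section{Seshadri constants in families} \label{sec:families}

By Proposition~\ref{prop:criterion} and Corollary~\ref{cor:formula}, the equality \(\eps = \Phi\) holds on \(X\) if and only if \(X\) contains no extremal curve. The open set in Theorem~\ref{thm:open} is therefore provided by the following proposition. It contains the very general Enriques surface by \cite[Theorem~1.3]{GK}, which gives the last sentence of the theorem.

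\begin{proposition}
Let \(\cX \to B\) be a smooth projective family of Enriques surfaces over a complex variety. The set \(B^{\mathrm{ex}}\) of those \(b \in B\) for which \(\cX_b\) contains an extremal curve is Zariski closed.
\end{proposition}
\begin{proof}
The monodromy group of the local system of lattices \(\Num(\cX_b)\) fixes an ample class, so it is finite. After a finite \'etale base change, which does not affect the claim, we may identify all these lattices with each other.

For \(1 \leq m \leq 35\), Lemma~\ref{lem:orbits} lets us choose a finite set \(\Sigma_m\) of \(m\)-extremal classes that meets every \(G(2)\)-orbit of such classes. We may assume that \(\Sigma_1 = -\Sigma_1\). For \(c \in \Sigma_m\), let \(B_c\) be the set of \(b\) such that \(\cX_b\) carries an effective divisor of class \(c\) with a point of multiplicity at least~\(m\). The effective divisors of class \(c\) on the fibers are parametrized by a projective \(B\)-scheme, and multiplicity is upper semicontinuous. Hence, \(B_c\) is closed. It remains to prove that
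\[
    B^{\mathrm{ex}} = \bigcup_{m=1}^{35} \bigcup_{c \in \Sigma_m} B_c.
\]

Suppose first that \(\cX_b\) contains a \((-2)\)-curve. Then, \(b \in B^{\mathrm{ex}}\). By Lemma~\ref{lem:orbits}, the set \(\cE_1(\cX_b)\) contains some \(c \in \Sigma_1\), and \(b \in B_c \cup B_{-c}\) by Lemma~\ref{lem:Torelli}~(2). So \(b\) belongs to both sides.

Suppose now that \(\cX_b\) contains no \((-2)\)-curve. Then, \(W\) is trivial, every class in \(\cP\) is nef, and no effective divisor has negative square. If \(b \in B^{\mathrm{ex}}\), then \(\cE_m(\cX_b) \neq \emptyset\) for some \(m \leq 35\) by Theorem~\ref{thm:bound}. This set contains some \(c \in \Sigma_m\) by Lemma~\ref{lem:orbits}. As \(W\) is trivial, \(c\) is the class of an extremal curve, so \(b \in B_c\).

Conversely, let \(b \in B_c\) with \(c \in \Sigma_m\), and choose an effective divisor \(D\) of class \(c\) and a point \(x\) with \(\mult_x D \geq m\). Necessarily, \(m \geq 2\). By Lemma~\ref{lem:witness}, there is a big and nef \(H\) with \(H.D < \Phi(H)\mult_x D\). Degree and multiplicity are additive, so some integral component of \(D\) satisfies the same inequality. This component is extremal by Proposition~\ref{prop:criterion}, so \(b \in B^{\mathrm{ex}}\).
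\end{proof}

\section{Enriques surfaces with extremal curves of multiplicity 3 and 4} \label{sec:examples}

In this section, we construct extremal curves that are neither \((-2)\)-curves nor half-fibers. Both constructions take place on the K3 cover.

\begin{lemma} \label{lem:cover}
Let \(m \geq 3\), let \(p \in Y\), and let \(\Gamma \subseteq Y\) be an integral curve such that
\[
    \Gamma \neq \sigma(\Gamma), \quad \mult_p\Gamma \geq m-1, \quad \sigma(p) \in \Gamma, \quad (\Gamma + \sigma(\Gamma))^2 = 2m(m-1) - 4.
\]
Assume that \(\Gamma.\pi^*F \geq m-1\) for every half-fiber~\(F\). Then, \(C = \pi(\Gamma)\) is extremal of multiplicity \(m\) with center \(x = \pi(p)\), and \(\eps(C,x) = C^2/m\).
\end{lemma}
\begin{proof}
We have \(\pi^*C = \Gamma + \sigma(\Gamma)\). Hence, \(C^2 = m(m-1)-2\) and \(\mult_x C \geq m\), with equality by~\eqref{eq:genus}. Since \(C.F = \Gamma.\pi^*F\) and \(\Phi(C)^2 \leq C^2 < m^2\), we get \(\Phi(C) = m-1\). Every other integral curve \(D\) satisfies \(C.D \geq m \mult_x D\), so \(C\) itself computes \(\eps(C,x)\).
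\end{proof}

To check the hypothesis on half-fibers, we use that \(\pi^*F\) is nef and isotropic, hence a positive multiple of the class of an elliptic pencil on~\(Y\).

\begin{proposition}
There is an Enriques surface containing an extremal curve \(C\) of multiplicity~\(3\). At its center \(x\), we have \(\eps(C,x) = 4/3\), whereas \(\Phi(C) = 2\).
\end{proposition}
\begin{proof}
Let \(\sigma\) act on \(\IP^5\), with coordinates \((u_0,u_1,u_2;v_0,v_1,v_2)\), by \((u;v) \mapsto (u;-v)\). Put \(p = (1,0,0;1,0,0)\) and \(Q_1 = u_0u_1 - u_2^2 + v_1^2\). Let \(Q_2\) be a general member of
\[
    \langle u_0u_1,\ u_0u_2 - v_0v_1,\ u_1^2,\ u_1u_2,\ u_2^2,\ v_1^2,\ v_1v_2,\ v_2^2 \rangle,
\]
and let \(Q_3\) be a general \(\sigma\)-invariant quadratic form vanishing at~\(p\). The base locus of the first system is the line through \(p\) and \(\sigma(p)\). The base locus of the second is \(\{p,\sigma(p)\}\), and \(Q_3\) meets the line only in these two points.

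Let \(Y = \{Q_1 = Q_2 = Q_3 = 0\}\). The quadrics \(Q_1\) and \(Q_3\) cut out finitely many points on the two fixed planes of~\(\sigma\), and \(Q_2\) avoids them. Thus, \(Y\) misses the fixed planes, and hence also the singular locus of~\(Q_1\). By Bertini's theorem, \(Y\) is smooth away from \(p\) and~\(\sigma(p)\). In the chart \(u_0 = 1\), the differentials of \(Q_1\) and \(Q_2\) at \(p\) span \(\langle du_1, du_2 - dv_1\rangle\), while that of \(Q_3\) involves~\(dv_0\). So \(Y\) is a smooth K3 surface on which \(\sigma\) acts freely.

The hyperplane \(u_1 = 0\) cuts out \(\Gamma + \sigma(\Gamma)\) on \(Y\), where \(\Gamma\) is defined by \(Q_2\) and \(Q_3\) in the three-dimensional space \(\{u_1 = 0,\ u_2 = v_1\}\). On this space, \(Q_2\) has the form \((u_0 - v_0)v_1 + q(v_1,v_2)\) up to a scalar, so it defines an integral cone with vertex~\(p\). The system containing \(Q_3\) maps this cone birationally onto its image, because its restriction contains \(v_1u_0\), \(v_1v_0\), \(v_1^2\) and~\(v_1v_2\). By Bertini's theorem, \(\Gamma\) is integral. It is singular at \(p\), it contains \(\sigma(p)\), and its linear span differs from that of~\(\sigma(\Gamma)\).

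Finally, \((\Gamma + \sigma(\Gamma))^2 = 8\). A smooth elliptic curve in \(\IP^5\) has degree at least~\(3\), so \(2\,\Gamma.\pi^*F = (\Gamma + \sigma(\Gamma)).\pi^*F \geq 3\). We conclude by Lemma~\ref{lem:cover}.
\end{proof}

The second example comes from a web of quadrics, as in the classical construction of Reye congruences.

\begin{proposition}
There is an Enriques surface containing an extremal curve \(C\) of multiplicity~\(4\). At its center \(x\), we have \(\eps(C,x) = 5/2\), whereas \(\Phi(C) = 3\).
\end{proposition}
\begin{proof}
Let \(\sigma\) exchange the factors of \(\IP^3 \times \IP^3\), with coordinates \(u_0,\ldots,u_3\) and \(v_0,\ldots,v_3\). Put \(p = ((1,0,0,0),(0,1,0,0))\), \(s_{ii} = u_iv_i\), and \(s_{ij} = u_iv_j + u_jv_i\) for \(i < j\). Consider the linear system
\[
    \Lambda = \langle s_{00},\ s_{02} - s_{11},\ s_{03} + s_{12},\ s_{13},\ s_{22},\ s_{23},\ s_{33} \rangle.
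\]
Its base locus is \(\{p,\sigma(p)\}\). Indeed, up to applying \(\sigma\), the last three forms force \(u_2 = u_3 = 0\). The first four then give the point \(p\) if \(u_1 = 0\), and the point \(\sigma(p)\) if \(u_1 \neq 0\).

Let \(Y\) be cut out by \(\beta = s_{13} + s_{22}\) and three general members of~\(\Lambda\). The divisor \(\{\beta = 0\}\) meets the diagonal in a surface, which contains its only singular point. Three general members of \(\Lambda\) have no common zero on this surface. Hence, \(Y\) misses the diagonal, and it is smooth away from \(p\) and \(\sigma(p)\) by Bertini's theorem. In the chart \(u_0 = v_1 = 1\), the linear parts at \(p\) of the members of \(\Lambda\) span
\begin{equation} \label{eq:tangent}
    \langle v_0,\ v_2 - u_1,\ v_3 + u_2,\ u_3 \rangle,
\end{equation}
and \(\beta\) has linear part~\(u_3\). So \(Y\) is a smooth K3 surface on which \(\sigma\) acts freely, and the forms in \eqref{eq:tangent} vanish to order at least two on \(Y\) at~\(p\). If \(\mathfrak m\) is the maximal ideal of \(\mathcal{O}_{Y,p}\), then the equation \(\beta = 0\) gives
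\[
    u_3 = -u_1v_3 - u_2v_2 \equiv u_1u_2 - u_2u_1 = 0 \pmod{\mathfrak m^3}.
\]
The curve \(\Gamma = Y \cap \{u_3 = 0\}\) therefore has multiplicity at least \(3\) at~\(p\). It also contains~\(\sigma(p)\).

Next, we show that \(\Gamma\) is integral. It is cut out by three general members of \(\Lambda\) on the integral fourfold \(V = \{u_3 = u_1v_3 + u_2v_2 = 0\}\). The chart \(u_2 = v_3 = 1\) of \(V\) has coordinates \(u_0,u_1,v_0,v_1\), and on it
\begin{gather*}
    s_{23} = 1, \qquad s_{13} = u_1, \qquad s_{03} + s_{12} = u_0 + v_1 - u_1^2, \\
    s_{02} - s_{11} = v_0 - u_1(u_0 + v_1), \qquad s_{00} = u_0v_0.
\end{gather*}
From these functions, one recovers \(u_1\), \(u_0 + v_1\), \(v_0\) and \(u_0\) in turn. Thus, \(\Lambda\) maps \(V\) birationally onto its image. As its base locus is finite, \(\Gamma\) is integral by Bertini's theorem.

The curves \(\Gamma\) and \(\sigma(\Gamma)\) have classes \((1,0)\) and \((0,1)\), so \(\Gamma^2 = 4\) and \(\Gamma.\sigma(\Gamma) = 6\). In particular, \(\Gamma \neq \sigma(\Gamma)\) and \((\Gamma + \sigma(\Gamma))^2 = 20\). The first projection \(Y \to \IP^3\) is generically finite and its fibers are linear spaces, so it is birational onto its image. It therefore maps the general member of any elliptic pencil birationally onto a curve of degree at least~\(3\). Hence, \(\Gamma.\pi^*F \geq 3\) for every half-fiber~\(F\), and Lemma~\ref{lem:cover} applies.
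\end{proof}

\end{document}
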